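\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\hh}{\dot{\mathbb H}}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\Q}{\mathcal Q}
\newcommand{\bc}{\beta_c}
\newcommand{\br}{\beta_R}
\newcommand{\bs}{\beta_S}
\newcommand{\bt}{\beta_T}
\newcommand{\wh}{\widehat}

\title[The infinite order energy in one estimate]{The infinite order energy in one estimate:\\ a short proof of the Biswas--Tadmor theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35K55, 35B65, 35Q35}
\keywords{Fractional dissipation, quadratic nonlinearity, infinite order energy, Gevrey weights, higher-order decay}

\begin{document}

\begin{abstract}
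Biswas and Tadmor showed that small solutions of a broad class of dissipative equations with quadratic nonlinearity carry a non-increasing ``infinite order energy'' $\E(t)=\sum_n\alpha_nt^n\|(-\Delta)^{n\theta/2}u(t)\|^2_{\hh^{\bc}}$. We give a short, self-contained proof. The weights are fixed in advance, $\alpha_n=1/(kn)!$ with an integer $k\ge2\theta$. The series then sums to a Fourier weight which is submultiplicative up to a constant, and all orders are handled by one energy estimate, based on the Cauchy--Schwarz inequality. Only two of the six original restrictions on the exponents are needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:1}

Let $u$ solve the fractional heat equation $u_t+Au=0$ on $\R^d$, where $A=(-\Delta)^\theta$ and $\theta>0$. For a power series $\Phi(z)=\sum_n\alpha_nz^n$ with positive coefficients, Plancherel's theorem gives\footnote{We write $\|\cdot\|$ for the $L^2$-norm and use the unitary Fourier transform. For $s\in\R$, the homogeneous space $\hh^s$ is identified, through $u\mapsto\wh u$, with $L^2(|\xi|^{2s}d\xi)$. Functions may be vector valued.}
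\[
\sum_{n=0}^\infty\alpha_nt^n\|A^{n/2}u(t)\|^2=\int\Phi(t|\xi|^{2\theta})\,|\wh u(t,\xi)|^2\,d\xi .
\]
The time derivative of the integrand is $(\Phi'-2\Phi)|\xi|^{2\theta}|\wh u|^2$. So the sum is conserved if $\Phi(z)=e^{2z}$, and it decreases, with half of the dissipation to spare, whenever $\Phi'\le\Phi$. This leaves much freedom in the choice of $\Phi$.

We use that freedom to treat the nonlinear equations
\begin{equation}\label{eq:main}
u_t+Au=B(u,u),\qquad B(u,v)=R(Su\otimes Tv),\qquad u(0)=u_0,
\end{equation}
in which $R,S,T$ are Fourier multipliers of degrees $\br,\bs,\bt$. The scale invariant Sobolev index of \eqref{eq:main} is
\[
\bc:=\br+\bs+\bt+\frac d2-2\theta .
\]
The main result of Biswas and Tadmor \cite[Theorem 3.1]{BT} states that, for a range of exponents and for $u_0$ small in $\hh^{\bc}$, there are weights $\alpha_n>0$, with $\alpha_0=1$, for which
\begin{equation}\label{eq:E}
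\E(t):=\sum_{n=0}^\infty\alpha_nt^n\|(-\Delta)^{n\theta/2}u(t)\|_{\hh^{\bc}}^2
\end{equation}
does not increase in time. Their proof works one order at a time. After a separate estimate for $n=0$, each term is bounded by means of the Kato--Ponce, Sobolev, interpolation and Young inequalities. The $\alpha_n$ are then determined recursively from the resulting constants, so that the bounds telescope.

We sum the series before estimating anything. Take
\begin{equation}\label{eq:Phi}
\Phi(z)=\sum_{n=0}^\infty\frac{z^n}{(kn)!},\qquad k\ \text{an integer},\quad k\ge2\theta .
\end{equation}
Then $\Phi'\le\Phi$, and $\Phi(t|\xi|^{2\theta})$ is comparable to the exponential of a subadditive function of $\xi$. Such a weight can be distributed over the two factors of a product. The estimate for the whole of $\E$ is therefore the same as the estimate for its term $n=0$. The price is that we use the Fourier transform, which \cite{BT} set out to avoid.

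Distributing an exponential weight over a product is the idea of the Gevrey method of Foias and Temam \cite{FT}. For the Navier--Stokes equations it was developed in \cite{LR,OT}; see also \cite[Section 5]{HS} for differential inequalities satisfied by small solutions in $\hh^{1/2}$. Biswas \cite{Bi} and Bae and Biswas \cite{BB} applied the method to general equations of the type \eqref{eq:main}. They bound a Gevrey norm of the mild solution, which gives the decay of higher norms but not the monotonicity of \eqref{eq:E}. Danchin \cite{Da} obtained an infinite order energy inequality with explicit factorial weights for the time derivatives of planar Navier--Stokes flows, by estimating each order with the Leibniz rule. Our contribution is the observation that \eqref{eq:Phi} produces a Gevrey norm which has \emph{exactly} the form \eqref{eq:E} and is monotone. The other devices are familiar. Lemma \ref{lem:tri} is a variant of the Sobolev product law \cite[Chapter 2]{BCD}, which we prove directly, and unbounded weights are truncated as in Agmon's method \cite{Ag}.

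Section \ref{sec:2} shows the computation for Burgers' equation. The theorem is stated in Section \ref{sec:3}, illustrated in Section \ref{sec:4} and proved in Section \ref{sec:5}. The Appendix constructs the solution, so that no result of \cite{BT} is needed.

\section{A warm-up: Burgers' equation and the hyperbolic cosine}\label{sec:2}

This section serves as motivation only. For $u_t+(u^2)_x=u_{xx}$ on $\R$ we have $\theta=1$ and $\bc=-\frac12$. With $k=2$ the weight is $W(t,\xi)=\Phi(t\xi^2)=\cosh(\sqrt t\,\xi)$, and
\[
\partial_tW\le\xi^2W,\qquad W(t,\xi+\eta)\le2\,W(t,\xi)\,W(t,\eta).
\]
Define $U$ by $\wh U=\sqrt W\,|\wh u|$, so that $\E=\|U\|_{\hh^{-1/2}}^2$. Differentiating $\E$ and using the two inequalities, we find
\[
\E'+\|U\|_{\hh^{1/2}}^2\lesssim\iint\wh U(\eta)\,\wh U(\xi-\eta)\,\wh U(\xi)\,d\eta\,d\xi
\lesssim\|U\|_{L^3}^3\lesssim\sqrt{\E}\,\|U\|_{\hh^{1/2}}^2 ,
\]
where the last step is the embedding $\hh^{1/6}\subset L^3$ and interpolation. Thus $\E'\le0$ as long as $\E$ is small. The general proof is this computation, with $W$ truncated so that every quantity is finite.

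\section{Main result --- explicit weights}\label{sec:3}

The multipliers in \cite{BT} satisfy $\|Zw\|\lesssim\|w\|_{\hh^{\beta_Z}}$ for $Z\in\{R,S,T\}$, so their symbols are $O(|\xi|^{\beta_Z})$. Hence, for some $\kappa>0$,
\begin{equation}\label{eq:B}
|\wh{B(u,v)}(\xi)|\le\kappa\,|\xi|^{\br}\int|\eta|^{\bs}|\xi-\eta|^{\bt}\,|\wh u(\eta)|\,|\wh v(\xi-\eta)|\,d\eta .
\end{equation}
This is the only property of the bilinear map $B$ that we use. On the exponents we assume
\begin{equation}\label{eq:par}
\frac{\br+\max\{\bs,\bt\}}2<\theta<\br+\frac{\bs+\bt}2+\frac d2 .
\end{equation}

Put $H=\hh^{\bc}$ and $V=\hh^{\bc+\theta}$. A \emph{strong solution} on $[0,t_*)$ is a function $u\in C([0,t_*);H)\cap L^2_{\rm loc}((0,t_*);V)$ such that $u(0)=u_0$ and
\begin{equation}\label{eq:ode}
\partial_t\wh u+|\xi|^{2\theta}\wh u=\wh{B(u,u)},\qquad 0<t<t_*,\quad\xi\ne0,
\end{equation}
in the sense of distributions. The right side is locally integrable by \eqref{eq:ann} below. Thus, for almost every $\xi$, the function $\wh u(\cdot,\xi)$ is locally absolutely continuous and solves \eqref{eq:ode} as an ordinary differential equation.

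\begin{theorem}\label{thm:main}
Let $\theta>0$ satisfy \eqref{eq:par}. Fix an integer $k\ge2\theta$ and set $\alpha_n=1/(kn)!$. There is $\varepsilon>0$, depending only on $d,\theta,\br,\bs,\bt,\kappa$ and $k$, with the following property. If $\|u_0\|_{\hh^{\bc}}\le\varepsilon$, then \eqref{eq:main} has a unique strong solution on $[0,\infty)$, and its infinite order energy \eqref{eq:E} is non-increasing. More precisely,
\begin{equation}\label{eq:mono}
\E(t)+\frac12\int_s^t\D(\tau)\,d\tau\le\E(s)\le\E(0)=\|u_0\|_{\hh^{\bc}}^2,\qquad0\le s\le t,
\end{equation}
where $\D(t):=\sum_{n\ge0}\alpha_nt^n\|u(t)\|^2_{\hh^{\bc+(n+1)\theta}}$. In particular,
\begin{equation}\label{eq:decay}
\|u(t)\|^2_{\hh^{\bc+n\theta}}\le\frac{(kn)!}{t^n}\,\|u_0\|^2_{\hh^{\bc}},\qquad t>0,\quad n\ge0 .
\end{equation}
\end{theorem}

\begin{remark}\label{rem:compare}
Theorem \ref{thm:main} contains \cite[Theorem 3.1]{BT}, which assumes \eqref{eq:par} together with four further inequalities:
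\begin{gather*}
3\theta>2\br+\bs+\bt,\qquad 2\theta>\max\{\bs,\bt\},\\
4\theta>\br+\bs+\bt+\tfrac d2,\qquad\theta<\br+\min\{\bs,\bt\}+d .
\end{gather*}
Remark \ref{rem:class} checks that the two statements concern the same solution. We do not address the companion result of \cite{BT} on $L^2$-based functionals, which is conditional on a decay hypothesis.
\end{remark}

\begin{remark}
Constraints such as $\nabla\cdot u=0$ play no role in the estimates. The proof also covers mean-zero functions on the torus, with integrals in frequency replaced by sums over $\mathbb Z^d\setminus\{0\}$. The only facts used about the measure $d\xi$ are its invariance under translation and reflection, and the bound \eqref{eq:ball}.
\end{remark}

\section{Applications}\label{sec:4}

Whenever $\theta\le1$ we may take $k=2$, that is, $\alpha_n=1/(2n)!$.

\subsection{Navier--Stokes equations}
Here $B(u,u)=-\mathbb P\nabla\cdot(u\otimes u)$, with $\mathbb P$ the Leray projection, so $(\br,\bs,\bt)=(1,0,0)$. Condition \eqref{eq:par} reads $\frac12<\theta<1+\frac d2$. For $\theta=1$ and small data in $\hh^{d/2-1}$, the sum
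\[
\sum_{n=0}^\infty\frac{t^n}{(2n)!}\,\|u(t)\|^2_{\hh^{n+d/2-1}}
\]
is non-increasing in every dimension $d\ge2$. The additional conditions in Remark \ref{rem:compare} would require $d\le5$.

\subsection{Surface quasi-geostrophic equation}
In divergence form the exponents are again $(1,0,0)$, with $d=2$. The theorem applies to small data in $\hh^{2-2\theta}$ throughout the subcritical range $\frac12<\theta\le1$.

\subsection{Keller--Segel model}
For $\rho_t=\Delta\rho+\nabla\cdot(\rho\nabla\Delta^{-1}\rho)$ the exponents are $(1,0,-1)$ and $\theta=1$. The theorem applies to small data in $\hh^{d/2-2}$ for every $d\ge2$.

\section{Proof of the main result}\label{sec:5}

We need one lemma on the weight and one on the nonlinearity. With $\Phi$ as in \eqref{eq:Phi}, let $W(t,\xi):=\Phi(t|\xi|^{2\theta})\ge1$.

\begin{lemma}\label{lem:weight}
There is $M=M(k)\ge1$ such that, for all $t\ge0$ and $\xi,\eta\in\R^d$,
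\begin{equation}\label{eq:W}
0\le\partial_tW\le|\xi|^{2\theta}W,\qquad W(t,\xi+\eta)\le M^2\,W(t,\xi)\,W(t,\eta).
\end{equation}
\end{lemma}

\begin{proof}
Since $(kn)!\ge n\cdot(kn-k)!$ for $n\ge1$, we have $0\le\Phi'\le\Phi$ on $[0,\infty)$. This is the first claim. Next, $\Phi(x^k)$ consists of every $k$-th term of the series for $e^x$, so
\[
\Phi(x^k)=\frac1k\sum_{\omega^k=1}e^{\omega x}.
\]
Thus $e^{-x}\Phi(x^k)$ is continuous on $[0,\infty)$, takes values in $(0,1]$, and tends to $1/k$ as $x\to\infty$. Hence $M^{-1}e^x\le\Phi(x^k)\le e^x$ for some $M$. The second claim follows, because $x=t^{1/k}|\xi|^{2\theta/k}$ is subadditive in $\xi$ when $2\theta\le k$.
\end{proof}

By \eqref{eq:B}, the $H$-pairing of $B(u,v)$ with $w$ is at most $\kappa\Q(u,v,w)$ in modulus, where
\[
\Q(u,v,w):=\iint|\xi|^{2\bc+\br}|\eta|^{\bs}|\xi-\eta|^{\bt}\,|\wh u(\eta)|\,|\wh v(\xi-\eta)|\,|\wh w(\xi)|\,d\eta\,d\xi .
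\]
To estimate $\Q$, we measure the factor of lowest frequency in $H$ and the other two in $V$.

\begin{lemma}\label{lem:tri}
If \eqref{eq:par} holds, there is $C_0=C_0(d,\theta,\br,\bs,\bt)$ such that
\begin{align*}
\Q(u,v,w)\le C_0\big(&\|u\|_H\|v\|_V\|w\|_V+\|u\|_V\|v\|_H\|w\|_V\\
&+\|u\|_V\|v\|_V\|w\|_H\big).
\end{align*}
\end{lemma}

\begin{proof}
Write $(\xi_1,\xi_2,\xi_3)=(\eta,\xi-\eta,\xi)$; any two of these may serve as the variables of integration. Let $f_1,f_2,f_3$ be the functions $|\wh u|,|\wh v|,|\wh w|$, each multiplied by $|\cdot|^{\bc}$. The integrand of $\Q$ is $\prod_i|\xi_i|^{b_i-d/2}f_i(\xi_i)$, where
\[
b_1=2\theta-\br-\bt,\quad b_2=2\theta-\br-\bs,\quad b_3=2\br+\bs+\bt+d-2\theta .
\]
We have $b_1+b_2+b_3=2\theta+d$, and \eqref{eq:par} says precisely that every $b_i$ is positive. These facts are symmetric in the three indices, so it suffices to treat the region where $|\xi_1|\le|\xi_2|,|\xi_3|$.

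In that region $\frac12\le|\xi_2|/|\xi_3|\le2$ by the triangle inequality. Hence, with $b=b_1$,
\[
\prod_i|\xi_i|^{b_i-d/2}\lesssim|\xi_1|^{b-d/2}\,|\xi_2|^{\theta-b/2}\,|\xi_3|^{\theta-b/2}.
\]
By Cauchy--Schwarz, the region contributes at most a constant times $\sqrt{I_2I_3}$, where
\[
I_j=\int|\xi_j|^{2\theta-b}f_j(\xi_j)^2\bigg(\int_{|\xi_1|\le|\xi_j|}|\xi_1|^{b-d/2}f_1(\xi_1)\,d\xi_1\bigg)d\xi_j .
\]
Since $b>0$,
\begin{equation}\label{eq:ball}
\int_{0<|\xi_1|\le r}|\xi_1|^{2b-d}\,d\xi_1\lesssim r^{2b}.
\end{equation}
By Cauchy--Schwarz again, the inner integral in $I_j$ is $\lesssim|\xi_j|^b\|f_1\|$. Therefore $I_2\lesssim\|u\|_H\|v\|_V^2$ and $I_3\lesssim\|u\|_H\|w\|_V^2$, as required.
\end{proof}

Taking $\wh w$ supported in a compact set $\Gamma\subset\R^d\setminus\{0\}$, we see that the integral in \eqref{eq:B} converges for almost every $\xi$ when $u,v\in H\cap V$, and that
\begin{equation}\label{eq:ann}
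\|\wh{B(u,v)}\|_{L^2(\Gamma)}\le C_\Gamma\big(\|u\|_H\|v\|_V+\|u\|_V\|v\|_H+\|u\|_V\|v\|_V\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Set $K=6\kappa MC_0$. We prove \eqref{eq:mono} for every strong solution, on any interval $[0,t_*)$, with $K\|u_0\|_H\le\frac12$. Existence and uniqueness are shown in the Appendix.

For $N\ge1$ let $W_N=\min\{W,N\}$. This weight is Lipschitz in $t$ and still satisfies \eqref{eq:W}. The first inequality clearly holds for almost every $t$. In the second, either neither factor on the right is truncated, or the right side is at least $N$. Define $U$ by $\wh U=\sqrt{W_N}\,|\wh u|$, and put
\[
\E_N=\|U\|_H^2,\qquad\D_N=\|U\|_V^2 .
\]
As $W_N$ is bounded, $\E_N$ is continuous on $[0,t_*)$ and $\D_N$ is locally integrable on $(0,t_*)$. Also $\E_N(0)=\|u_0\|_H^2$. By \eqref{eq:ode},
\begin{align*}
\E_N'={}&\int\big(\partial_tW_N-2|\xi|^{2\theta}W_N\big)\,|\xi|^{2\bc}|\wh u|^2\,d\xi\\
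&+2\operatorname{Re}\int W_N\,|\xi|^{2\bc}\,\wh{B(u,u)}\cdot\overline{\wh u}\,d\xi .
\end{align*}
The first term lies between $-2\D_N$ and $-\D_N$. In the second we use \eqref{eq:B} and
\[
W_N(t,\xi)\le M\sqrt{W_N(t,\eta)\,W_N(t,\xi-\eta)\,W_N(t,\xi)} .
\]
This bounds it, even with absolute values inside the integral, by $2\kappa M\Q(U,U,U)$, which is at most $K\sqrt{\E_N}\,\D_N$ by Lemma \ref{lem:tri}. These bounds are locally integrable in time, so Fubini's theorem justifies the differentiation. Thus $\E_N$ is locally absolutely continuous on $(0,t_*)$, and
\begin{equation}\label{eq:key}
\E_N'+\big(1-K\sqrt{\E_N}\big)\,\D_N\le0 .
\end{equation}

Let $[0,t_1)$ be the maximal interval on which $K\sqrt{\E_N}<1$. On it $\E_N$ is non-increasing, so $K\sqrt{\E_N}\le\frac12$ there, and continuity forces $t_1=t_*$. Integrating \eqref{eq:key} now gives
\[
\E_N(t)+\frac12\int_s^t\D_N\,d\tau\le\E_N(s)\le\|u_0\|_H^2,\qquad0\le s\le t<t_* .
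\]
As $N\to\infty$, we have $\E_N\uparrow\E$ and $\D_N\uparrow\D$ by monotone convergence. This proves \eqref{eq:mono}, and keeping a single term of $\E$ gives \eqref{eq:decay}.
\end{proof}

\section{Appendix}

Existence and uniqueness also follow from Lemma \ref{lem:tri}, by the usual contraction argument; compare \cite{FK} and \cite[Chapter 5]{BCD}. Let
\[
X=C_b([0,\infty);H)\cap L^2(0,\infty;V),
\]
with the larger of the two norms. Then $\|e^{-tA}u_0\|_X=\|u_0\|_H$. For $u,v\in X$ define, frequency by frequency,
\[
w(t)=\mathcal B(u,v)(t):=\int_0^te^{-(t-s)A}B(u(s),v(s))\,ds .
\]
We claim that $w\in X$ and
\begin{equation}\label{eq:bil}
\|w\|_X\le K_0\|u\|_X\|v\|_X,\qquad K_0:=6\kappa C_0 .
\end{equation}

Let $P$ be the Fourier projection onto a measurable set bounded away from $0$ and $\infty$. By \eqref{eq:ann}, $PB(u,v)$ lies in $L^1(0,\infty;H)+L^2(0,\infty;H)$. Since $e^{-tA}P$ decays exponentially, $Pw\in X$. The energy identity for $Pw$ and Lemma \ref{lem:tri} give
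\begin{equation}\label{eq:P}
\|Pw\|_X^2\le2\kappa\int_0^\infty\Q(u,v,Pw)\,dt\le K_0\|u\|_X\|v\|_X\|Pw\|_X .
\end{equation}
Apply this to the projections $P_m$ onto $\{1/m\le|\xi|\le m\}$ and let $m\to\infty$. We obtain the bound \eqref{eq:bil}, and also $\int_0^\infty\Q(u,v,w)\,dt<\infty$. The first inequality in \eqref{eq:P}, with $P=P_m-P_l$, and dominated convergence then show that $(P_mw)$ is a Cauchy sequence in $X$. So $w\in X$, and the claim is proved.

If $4K_0\|u_0\|_H<1$, then by \eqref{eq:bil} the map $u\mapsto e^{-tA}u_0+\mathcal B(u,u)$ is a contraction of the ball $\|u\|_X\le2\|u_0\|_H$. Its fixed point is a global strong solution. The same argument works on any interval $[0,t_*)$. If also $K\|u_0\|_H\le\frac12$, then every strong solution on $[0,t_*)$ lies in the corresponding ball by \eqref{eq:mono}, and is a fixed point by \eqref{eq:ode}. It is therefore unique. Since $K_0\le K$, Theorem \ref{thm:main} holds with $\varepsilon=1/(5K)$. \qed

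\begin{remark}\label{rem:class}
In \cite[Appendix]{BT} the solution is defined as the unique small fixed point of the same map in $C([0,\infty);H)\cap C((0,\infty);\hh^\gamma)$, for a suitable $\gamma\in(\bc,\bc+\theta)$, with the norm
\[
\sup_{t>0}\max\big\{\|u(t)\|_H,\ t^{(\gamma-\bc)/(2\theta)}\|u(t)\|_{\hh^\gamma}\big\}.
\]
Our solution belongs to this class for every such $\gamma$, with norm at most $\|u_0\|_H$ when the data are small. Indeed, the weight $1+t|\xi|^{2\theta}$ also satisfies \eqref{eq:W}, with $M=2^\theta$. The proof in Section \ref{sec:5} therefore gives $\|u(t)\|_H^2+t\|u(t)\|_V^2\le\|u_0\|_H^2$, and interpolation yields both the bound and the continuity in $\hh^\gamma$. The two solutions are thus the same.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ag} S. Agmon, \emph{Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations}, Math. Notes 29, Princeton Univ. Press, 1982.

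\bibitem{BB} H. Bae and A. Biswas, \emph{Gevrey regularity for a class of dissipative equations with analytic nonlinearity}, Methods Appl. Anal. \textbf{22} (2015), 377--408.

\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Grundlehren Math. Wiss. 343, Springer, 2011.

\bibitem{Bi} A. Biswas, \emph{Gevrey regularity for a class of dissipative equations with applications to decay}, J. Differential Equations \textbf{253} (2012), 2739--2764.

\bibitem{BT} A. Biswas and E. Tadmor, \emph{Dissipation versus quadratic nonlinearity: from a priori energy bound to higher order regularizing effect}, Nonlinearity \textbf{27} (2014), 545--562. Numbering refers to arXiv:1307.6724.

\bibitem{Da} R. Danchin, \emph{On the decay and Gevrey regularity of the solutions to the Navier--Stokes equations in general two-dimensional domains}, arXiv:2304.08036.

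\bibitem{FT} C. Foias and R. Temam, \emph{Gevrey class regularity for the solutions of the Navier--Stokes equations}, J. Funct. Anal. \textbf{87} (1989), 359--369.

\bibitem{FK} H. Fujita and T. Kato, \emph{On the Navier--Stokes initial value problem. I}, Arch. Rational Mech. Anal. \textbf{16} (1964), 269--315.

\bibitem{HS} I. Herbst and E. Skibsted, \emph{Analyticity estimates for the Navier--Stokes equations}, arXiv:0907.4351.

\bibitem{LR} P. G. Lemari\'e-Rieusset, \emph{Une remarque sur l'analyticit\'e des solutions milds des \'equations de Navier--Stokes dans $\R^3$}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{330} (2000), 183--186.

\bibitem{OT} M. Oliver and E. S. Titi, \emph{Remark on the rate of decay of higher order derivatives for solutions to the Navier--Stokes equations in $\R^n$}, J. Funct. Anal. \textbf{172} (2000), 1--18.

\end{thebibliography}

\end{document}
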